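\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\CT}{CT}

\title{Lifting congruences between diagonals, and Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diagonals of rational series satisfy many more relations modulo a prime than in characteristic zero, Lucas congruences being the simplest. We prove that every such congruence lifts to an identity between diagonals: if the diagonal of a rational series over $\Z$ is divisible by an integer $m$, the quotient is again the diagonal of a rational series over $\Z$. This determines the kernel of the reduction map whose image was found by Furstenberg. The proof rests on the Bloch--Gabber--Kato theorem. We also show that constants cannot in general be replaced by polynomials. Fatou's lemma is false for diagonals over $\Z_p$, and its truth over $\Z$ would imply that the $p$-adic numbers $\sum\binom{2n}{n}^rp^n$, $r\geq2$, are transcendental.
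\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring. A series $G=\sum c(\mathbf m)\y^{\mathbf m}$ in $R[[y_1,\dots,y_N]]$ is \emph{rational over $R$} if $G=P/Q$ with $P,Q\in R[\y]$ and $Q(\mathbf 0)=1$. Its diagonal is
$$
\Delta(G):=\sum_{n\geq0}c(n,\dots,n)z^n .
$$
As $N$ and $G$ vary, these diagonals form a ring $\D(R)$. The elements of $\D(\Q)$ are $G$-functions. They are exactly the generating series of binomial sums \cite{BLS}, and Christol \cite{Ch} conjectured that they include all $G$-functions with integer coefficients. The subring $\D(\Z)$ consists of those binomial sums that can be written without any denominator (see Section \ref{sec:ex}).

Reduction modulo a prime creates many relations in this ring. Adamczewski, Bell and Delaygue \cite{ABD} proved, for instance, that the series
$$
f_r(z):=\sum_{n\geq0}\binom{2n}{n}^rz^n\in\D(\Z),\qquad r\geq2,
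$$
are algebraically independent over $\mathbb C(z)$. Their proof uses the fact that each $f_r$ satisfies a Lucas congruence $f_r(z)\equiv A_p(z)f_r(z)^p \bmod p$, with $A_p$ a polynomial. More generally, Furstenberg \cite{Fu} showed that the image of the reduction map
$$
\D(\Z)\longrightarrow\mathbb F_p[[z]]
$$
is the ring of algebraic series. This was extended to diagonals of algebraic series by Deligne \cite{De} and to prime powers by Denef and Lipshitz \cite{DL}. Much is now known about the degrees of these reductions \cite{AB,ABC}, their automata \cite{RY} and their Galois groups \cite{CFV}.

In characteristic zero, the relations between such period functions are accounted for by Ayoub's functional form of the Kontsevich--Zagier conjecture \cite{Ay}. One may ask what accounts for the additional relations modulo $p$, that is, what the \emph{kernel} of the reduction map is. There is one obvious reason for a diagonal to vanish modulo $p$: it may be $p$ times another element of $\D(\Z)$. Our main result is that there is no other.

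\begin{thm}\label{thm:main}
Let $f\in\D(\Z)$ and $m\geq1$. If all coefficients of $f$ are divisible by $m$, then $f/m\in\D(\Z)$.
\end{thm}

Thus every polynomial congruence between elements of $\D(\Z)$ is the reduction of an identity in $\D(\Z)$. No condition is imposed on $m$ or on the singularities of the rational series. Note that the hypothesis concerns only the diagonal coefficients of this series, so one cannot simply divide it by $m$. We prove the corresponding statement over any ring, at any maximal ideal of positive residue characteristic (Theorem \ref{thm:ring}), and we deduce a version in several variables (Theorem \ref{thm:multi}). Here are two consequences.

\begin{cor}\label{cor:alg}
For every $f\in\D(\Z)$ and $m\geq1$, one can write $f=g+mh$ with $g,h\in\D(\Z)$ and $g$ algebraic over $\Q(z)$. The quotient of the additive group $\D(\Z)$ by its algebraic elements is a $\Q$-vector space.
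\end{cor}

\begin{cor}\label{cor:tiles}
An integer sequence that is a $\Q$-linear combination of binomial multisums, in the sense of Garrabrant and Pak \cite{GP}, is the difference of two binomial multisums.
\end{cor}

The idea of the proof is as follows. A diagonal is the residue of a rational differential form depending on $z$. Modulo $p$, and over an algebraic closure of $\mathbb F_p(z)$, this form is a sum of forms killed by a power of the Cartier operator and of multiples of forms fixed by it. Such splittings are classical in this subject; see \cite{De,BV}. The Bloch--Gabber--Kato theorem says that the fixed forms are logarithmic. We observe that both kinds of forms then lift to characteristic zero \emph{with their residues under exact control}: the residue is zero for the first kind and an integer for the second. The difference between the original form and these lifts is divisible by $p$ as a form, and this produces the required rational series.

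Theorem \ref{thm:main} recalls Fatou's lemma \cite{Fa}, by which a one-variable series with integer coefficients that is rational over $\Q$ is rational over $\Z$. The full analogue for diagonals would be the equality
\begin{equation}\label{eq:fatou}
\D(\Q)\cap\Z[[z]]=\D(\Z).
\end{equation}
It would follow from the integral form of Christol's conjecture, by which we mean the assertion that every $G$-function in $\Z[[z]]$ lies in $\D(\Z)$. Equality \eqref{eq:fatou} allows division by polynomials as well as by constants. Our second result shows that this is a problem of a different nature.

\begin{thm}\label{thm:fatou}
Let $p$ be a prime, $r\geq2$, and $\xi\in p\Z_p\setminus\{0\}$.
\begin{itemize}
\item[\rm(i)] The series $\big(zf_r(z)-\xi f_r(\xi)\big)/(z-\xi)$ belongs to $\D(\Q_p)\cap\Z_p[[z]]$, but not to $\D(\Z_p)$.
\item[\rm(ii)] If \eqref{eq:fatou} holds and $\xi$ is algebraic, then the $p$-adic number $f_r(\xi)$ is transcendental.
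\end{itemize}
\end{thm}

Over $\Z_p$, therefore, the analogue of Theorem \ref{thm:main} is true while that of \eqref{eq:fatou} is false. The transcendence in (ii) is, to our knowledge, open for $r\geq4$. The proof of (i) uses Lucas and Dwork congruences at an auxiliary prime. As in \cite{ABD}, congruences serve to prove a statement in characteristic zero. Dividing by $z-\xi$ in order to study a value at $\xi$ is an idea of B\'ezivin and Robba \cite{BR} and of Andr\'e \cite{An}.

We do not prove Christol's conjecture, nor the algebraicity modulo $p$ of arbitrary $G$-functions with integer coefficients, and we do not decide \eqref{eq:fatou}. Our results concern series already known to be diagonals.

\section{Notation}

\subsection*{Rings} All rings are commutative with unit. If $\p$ is an ideal of $R$ and $M$ is an $R$-module, then $\p M$ is the set of finite sums $\sum\pi_im_i$ with $\pi_i\in\p$ and $m_i\in M$. A bar denotes reduction modulo $\p$. We write $F^{\rm a}$ for an algebraic closure of a field $F$.

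\subsection*{Ordered monomials} Let $\Gamma$ be the group of Laurent monomials in finitely many variables, with a total order compatible with multiplication. A monomial is \emph{positive} if it is greater than $1$. Usually the order is defined by \emph{weights}: each variable receives a positive real weight $w$, these weights being linearly independent over $\Q$, and monomials are compared by total weight.

We write $R((\Gamma))$ for the ring of series over $R$ with well-ordered support in $\Gamma$. A Laurent polynomial is \emph{monic} if its least monomial has coefficient $1$. It is then invertible in $R((\Gamma))$. We set
$$
\A_R(\Gamma):=\{P/Q\,:\,P,Q\in R[\Gamma],\ Q\text{ monic}\}\subset R((\Gamma)).
$$

\subsection*{Constant terms} If $\x=(x_1,\dots,x_n)$ are some of the variables, $\CT_{\x}$ keeps the terms of degree $0$ in every $x_i$. We put $\theta_i:=x_i\,\partial/\partial x_i$ and, for invertible $u_1,\dots,u_n$,
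$$
J(u_1,\dots,u_n):=\det\big(\theta_iu_j/u_j\big)_{1\leq i,j\leq n}.
$$

\section{Diagonals over a ring and constant terms}\label{sec:ct}

This section collects the operations that preserve $\D(R)$. Over a field they are well known; see \cite{Fu,DL,BLS}. We need to check that they introduce no denominator.

\subsection{The rings $\D(R)$ and $\LL(R)$}

\begin{defn}
For $d\geq1$, let $\D_d(R)$ be the set of series $\sum_{\mathbf n\in\N^d}c(A\mathbf n)\mathbf z^{\mathbf n}$, where $\sum c(\mathbf m)\y^{\mathbf m}$ is rational over $R$ in $N$ variables and $A$ is an $N\times d$ matrix with entries in $\N$.
\end{defn}

\begin{lem}\label{lem:sec}
Let $G=\sum c(\mathbf m)\y^{\mathbf m}$ be rational over $R$, and put $c=0$ outside $\N^N$. For $e_i\in\N$ and $b_i\in\Z$, the series
$\sum_{\mathbf m\in\N^N}c(e_1m_1+b_1,\dots,e_Nm_N+b_N)\y^{\mathbf m}$ is rational over $R$. In particular, $\D_1(R)=\D(R)$.
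\end{lem}

\begin{proof}
It suffices to treat the variable $y_1$. Write $G=P/Q$. The coefficient of $y_1^b$ in $G$ is a rational series in the other variables, with denominator a power of $Q(0,y_2,\dots,y_N)$. Multiplying it by $1/(1-y_1)$ settles the case $e_1=0$. For $e_1=1$, subtract the terms of degree less than $b_1$ in $y_1$ and multiply by $y_1^{-b_1}$.

There remains the case $e_1=e\geq2$, $b_1=0$. Let $Q'$ be the determinant of multiplication by $Q$ on $R[\y]$, viewed as a free module over $R[y_1^e,y_2,\dots,y_N]$. It is a multiple of $Q$ by the Cayley--Hamilton theorem. Its constant term is $1$, because $Q$ acts unipotently on $R[y_1]/(y_1^e)$. Writing $G=P'/Q'$, we need only select the monomials of $P'$ whose degree in $y_1$ is divisible by $e$.
\end{proof}

\begin{prop}\label{prop:ct}
Let $\Phi\in\A_R(\Gamma)$, let $\mu_0\in\Gamma$, and let $\mu_1,\dots,\mu_d$ be positive monomials. Let $a(\mathbf n)$ be the coefficient of $\mu_0\mu_1^{n_1}\cdots\mu_d^{n_d}$ in $\Phi$. Then $\sum_{\mathbf n\in\N^d}a(\mathbf n)\mathbf z^{\mathbf n}\in\D_d(R)$.
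\end{prop}

\begin{proof}
Write $\Phi=P/Q$, where $Q-1$ involves only positive monomials. We use the following classical consequence of Perron's algorithm \cite{El}: any finite set of positive elements of $\Gamma$ lies in the monoid generated by a basis $y_1,\dots,y_N$ of $\Gamma$ made of positive elements. Apply this to $\mu_1,\dots,\mu_d$ and the monomials of $Q-1$. Then $\Phi$ is a monomial times a series $\sum c(\mathbf m)\y^{\mathbf m}$ that is rational over $R$. Hence $a(\mathbf n)=c(A\mathbf n+\mathbf b)$, where $A$ has entries in $\N$ and $\mathbf b\in\Z^N$. Lemma \ref{lem:sec} removes the shift $\mathbf b$.
\end{proof}

Conversely, let $G$ be rational over $R$ in $n+1$ variables. For weights with $w(x_1)+\dots+w(x_n)<w(z)$, we have
\begin{equation}\label{eq:diag}
\Delta(G)=\CT_{\x}\Phi,\qquad\text{where }\ \Phi(z,\x):=G\Big(\frac{z}{x_1\cdots x_n},x_1,\dots,x_n\Big)\in\A_R(\Gamma).
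\end{equation}
Using disjoint sets of variables $\x$ and Proposition \ref{prop:ct}, we see that $\D(R)$ is closed under sums and products. Set $\LL(R):=\D(R)[1/z]\subset R((z))$. We also obtain that
\begin{equation}\label{eq:L}
\CT_{\x}\A_R(\Gamma)\subset\LL(R)\qquad\text{and}\qquad\LL(R)\cap R[[z]]=\D(R),
\end{equation}
for any weights on $z,\x$. We keep the notation $\D(R)$, $\LL(R)$ when the variable has another name.

\begin{lem}\label{lem:scal}
Let $R'$ be an $R$-algebra that is free of finite rank. Any $R$-linear map $\pi:R'\to R$, applied to coefficients, sends $\D(R')$ into $\D(R)$.
\end{lem}

\begin{proof}
Let $G=P/Q$ be rational over $R'$. The norm $Q'\in R[\y]$ of $Q$ is a multiple of $Q$ with constant term $1$. So $G=P'/Q'$ and $\pi(G)=\pi(P')/Q'$.
\end{proof}

\subsection{Algebraic coefficients}\label{ss:alg}

We call $P\in R[s,Y]$ \emph{\'etale} if $P(0,0)=0$ and $\frac{\partial P}{\partial Y}(0,0)=1$. It then has a unique root in $sR[[s]]$. Fix \'etale polynomials $P_j\in R[s,Y_j]$, $1\leq j\leq m$, with roots $\boldsymbol\eta=(\eta_1,\dots,\eta_m)$, and fix weights on $s,x_1,\dots,x_n$.

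\begin{defn}\label{def:B}
Let $\OO\subset R[[s]]$ be the ring of series $A(s,\boldsymbol\eta)/B(s,\boldsymbol\eta)$, with $A,B\in R[s,\mathbf Y]$ and $B(0,\mathbf 0)=1$. A \emph{principal} element is a finite sum $1+\sum o_i\mu_i$, where $o_i\in\OO$ and the $\mu_i$ are positive monomials in $s,\x$. Let $\B\subset R((\Gamma))$ be the ring of quotients $U/V$, with $U\in\OO[s^{-1},\x^{\pm1}]$ and $V$ principal.
\end{defn}

The ring $\B$ is stable under the derivations $\theta_i$.

\begin{lem}\label{lem:B}
We have $\CT_{\x}\B\subset\LL(R)$. In particular, $\OO\subset\D(R)$.
\end{lem}

\begin{proof}
We use Furstenberg's residue formula. Let $\Psi\in\B$, and give the $Y_j$ weights smaller than $w(s)$. After clearing the denominators $B$, we can write $\Psi=U(s,\x,\boldsymbol\eta)/V(s,\x,\boldsymbol\eta)$, where $U,V\in R[s^{\pm1},\x^{\pm1},\mathbf Y]$ and $V-1$ involves only positive monomials. The expansion of $\Psi^\sharp:=U/V$ has no negative power of any $Y_j$, and substituting $\boldsymbol\eta$ for $\mathbf Y$ in it gives $\Psi$.

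The polynomial $P_j$ is monic, with least monomial $Y_j$. It factors as $(Y_j-\eta_j)H_j$, with $H_j$ a unit of $R[[s,Y_j]]$. Hence
$$
K_j:=\frac{Y_j}{P_j}\frac{\partial P_j}{\partial Y_j}\in\sum_{i\geq0}\eta_j^iY_j^{-i}+Y_jR[[s,Y_j]].
$$
It follows that $\Psi=\CT_{\mathbf Y}(\Psi^\sharp K_1\cdots K_m)$. The product in parentheses is a quotient of Laurent polynomials with monic denominator, so \eqref{eq:L} applies.
\end{proof}

\subsection{A ramified change of variable}

By an \emph{Eisenstein polynomial} over $R$ we mean a polynomial
$$
E(z,s)=s^e-z\,b(z,s),\qquad b\in R[z,s],\quad b(0,0)=1,\quad\deg_sb<e.
$$
The polynomial $-E(Y,s)$ is \'etale. Its root $\varphi(s)$ satisfies $\varphi=s^e/b(\varphi,s)$. The next lemma undoes the substitution $z=\varphi(s)$ without dividing by $e$.

\begin{lem}\label{lem:T}
There is an $R$-linear map $T:R((s))\to R[[z]]$ such that $T(\LL(R))\subset\D(R)$ and $T(f(\varphi(s)))=f(z)$ for all $f\in R[[z]]$.
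\end{lem}

\begin{proof}
Expand $s^e/E=(1-zbs^{-e})^{-1}$ in $R((s))[[z]]$, and put $T(g):=\CT_s(g(s)s^e/E)$.

If $g\in\LL(R)$, then \eqref{eq:diag} expresses $g$ as the constant term in $\x$ of a quotient with monic denominator. Add the variable $z$ with $w(z)>e\,w(s)$. Then $E$ is monic, and $T(g)\in\D(R)$ by \eqref{eq:L}.

In $R[[z,s]]$, the polynomial $E$ is a unit times $z-\varphi(s)$. Hence $f(\varphi(s))=f(z)+EH$ for some $H\in R[[z,s]]$, and
$$
T(f(\varphi))=f(z)\CT_s(s^e/E)+\CT_s(s^eH).
$$
The last term is zero. Moreover $\CT_s(s^e/E)=1$, since $bs^{-e}$ involves only negative powers of $s$.
\end{proof}

\section{Rational functions in positive characteristic}\label{sec:charp}

\subsection{Exact terms and logarithmic terms}

\begin{prop}\label{prop:dec}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K=k(x_1,\dots,x_n)$, $n\geq1$. Every element of $K$ is a finite sum of terms of the following two kinds:
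\begin{itemize}
\item[\rm(i)] $a^{q-1}\theta_ia$, with $a\in K^\times$, $1\leq i\leq n$ and $q\in\{1,p,p^2,\dots\}$;
\item[\rm(ii)] $c\,J(u_1,\dots,u_n)$, with $c\in k$ and $u_1,\dots,u_n\in K^\times$.
\end{itemize}
\end{prop}

\begin{proof}
Every $\Phi\in K$ is uniquely a sum $\sum\x^{\mathbf v}\Phi_{\mathbf v}^p$ over $\mathbf v\in\{0,\dots,p-1\}^n$. Put $C(\Phi):=\Phi_{\mathbf 0}$. Since $k$ is perfect, the absolute module $\Omega^n_K$ is the line spanned by $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$, and $C$ is the Cartier operator in this basis. It is additive and satisfies the usual rules
$$
C(a^p\Phi)=aC(\Phi),\qquad C(a^{p-1}\theta_ia)=\theta_ia.
$$

Write $\Phi=P/Q$ with polynomials of total degree at most $\delta$. Let $W$ be the finite-dimensional $k$-space of all $P'/Q$ with $\deg P'\leq\delta$. It is stable under $C$, because $C(P'/Q)=C(P'Q^{p-1})/Q$. As $k$ is algebraically closed, the semilinear map $C$ gives a decomposition $W=W_0\oplus W_1$, where $C$ is nilpotent on $W_0$ and $W_1$ has a basis of vectors fixed by $C$ (see \cite[\S14]{Mu}).

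The Bloch--Gabber--Kato theorem \cite[Theorem 2.1]{BK} implies that, for any field $K$ of characteristic $p$, the kernel of $C^{-1}-1:\Omega_K^n\to\Omega^n_K/d\Omega^{n-1}_K$ is generated as a group by the forms $\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}$. In our case this kernel is the group of fixed points of $C$. So every element of $W_1$ is a sum of terms (ii).

We show by induction on $j\geq1$ that $C^j\Phi=0$ forces $\Phi$ to be a sum of terms (i). For $j=1$, note that $\x^{\mathbf v}\Phi_{\mathbf v}^p=\theta_i(v_i^{-1}\x^{\mathbf v}\Phi^p_{\mathbf v})$ whenever $v_i\neq0$. For $j>1$, write $C\Phi$ as a sum of terms $a^{q-1}\theta_ia$. Since $C(a^{pq-1}\theta_ia)=a^{q-1}\theta_ia$, subtracting the corresponding terms $a^{pq-1}\theta_ia$ from $\Phi$ leaves an element of $\ker C$. This deals with $W_0$.
\end{proof}

\subsection{Uniformization of the coefficients}

We will apply Proposition \ref{prop:dec} with $k=F(z)^{\rm a}$. The resulting coefficients may be wildly ramified or inseparable over $F(z)$, and we need a description of them that lifts. The first lemma goes back to \cite{Fu}.

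\begin{lem}\label{lem:etale}
Let $F$ be a perfect field of characteristic $p$, and let $c\in F((s))$ be algebraic over $F(s)$. Then $c=c_0+s^j\eta$, where $c_0\in F[s^{\pm1}]$, $j\in\Z$, and $\eta$ is the root of an \'etale polynomial. If $c\in F[[s]]$, one can take $c_0\in F[s]$ and $j\geq0$.
\end{lem}

\begin{proof}
We may assume that $c\in F[[s]]$. Let $M\in F[s,Y]$ be irreducible with $M(s,c)=0$. If $\partial M/\partial Y$ were zero, differentiating would show that $M$ divides $\partial M/\partial s$. This derivative would vanish too, and $M$ would be a $p$-th power. So $\frac{\partial M}{\partial Y}(s,c)$ has finite order $\nu$ at $s=0$.

Write $c=c_0+s^{\nu+1}\eta$ with $c_0\in F[s]$ and $\eta\in sF[[s]]$. In $M(s,c_0+s^{\nu+1}Y)$, the coefficient of $Y$ has order exactly $2\nu+1$, and those of higher powers of $Y$ have order at least $2\nu+2$. Setting $Y=\eta$ shows that the constant coefficient also has order at least $2\nu+2$. Dividing by a constant multiple of $s^{2\nu+1}$ gives the \'etale polynomial.
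\end{proof}

\begin{lem}\label{lem:unif}
Let $F$ be any field of characteristic $p$, and let $\Sigma\subset F(z)^{\rm a}$ be finite. There exist a finite extension $F'$ of $F$, an Eisenstein polynomial $E$ over $F'$, \'etale polynomials $P_1=-E(Y_1,s),P_2,\dots,P_m$ over $F'$ with roots $\eta_1,\dots,\eta_m$, and an $F$-embedding
$$
F(z)(\Sigma)\longrightarrow F'(s,\eta_1,\dots,\eta_m)
$$
that sends $z$ to $\eta_1$.
\end{lem}

\begin{proof}
Embed $F(z)^{\rm a}$ in an algebraic closure of $F^{\rm a}((z))$, and put $L:=F^{\rm a}((z))(\Sigma)$. Its maximal separable subextension $L_0$ is totally ramified. So $L_0=F^{\rm a}((\sigma))$, where $\sigma$ is a root of a separable polynomial $S^{e_0}-zb_0(z,S)$, with $b_0\in F^{\rm a}[[z]][S]$, $b_0(0,0)\neq0$ and $\deg_Sb_0<e_0$. By Krasner's lemma, we can choose $\sigma$ so that $b_0$ is a polynomial in $z$ as well.

For some power $q$ of $p$ we have $L\subset F^{\rm a}((s))$, with $s=\sigma^{1/q}$. After multiplying $s$ by a constant, the relation $s^{qe_0}=zb_0(z,s^q)$ becomes $E(z,s)=0$ with $E$ Eisenstein. Thus $z=\eta_1(s)$. The elements of $\Sigma$ are now Laurent series in $s$, algebraic over $F^{\rm a}(s)$. Apply Lemma \ref{lem:etale} to each of them, and let $F'$ be generated by the coefficients of $E$ and of the finitely many polynomials so obtained.
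\end{proof}

\section{Lifting congruences}\label{sec:lift}

We now prove the general form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:ring}
Let $R$ be a ring and $\p$ a maximal ideal such that $R/\p$ has positive characteristic. If $f\in\D(R)$ has all its coefficients in $\p$, then $f\in\p\D(R)$. Equivalently, reduction induces an isomorphism
$$
\D(R)/\p\D(R)\simeq\D(R/\p).
$$
\end{thm}

Theorem \ref{thm:main} follows by taking $R=\Z$ and dividing by one prime factor of $m$ at a time.

\subsection{Two auxiliary results}

The first lemma computes the constant terms of the two kinds of expressions in Proposition \ref{prop:dec}, over any ring. We fix weights on $s,\x$.

\begin{lem}\label{lem:res}
The following hold in $R((\Gamma))$.
\begin{itemize}
\item[\rm(i)] For every $a$ and every $q\geq1$, we have $\CT_{\x}(a^{q-1}\theta_ia)=0$.
\item[\rm(ii)] Let $u_j=s^{m_j}\x^{\mathbf b_j}(1+\varepsilon_j)$, $1\leq j\leq n$, where $\varepsilon_j$ involves only positive monomials. Then $\CT_{\x}J(u_1,\dots,u_n)$ is the integer $\det(\mathbf b_1,\dots,\mathbf b_n)$.
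\end{itemize}
\end{lem}

\begin{proof}
Each coefficient of these expressions is a polynomial over $\Z$ in finitely many coefficients of $a$, respectively of the $\varepsilon_j$. Replacing these by indeterminates, we may assume that $R$ contains $\Q$. Note that $\CT_{\x}\circ\,\theta_i=0$. Then (i) follows from $a^{q-1}\theta_ia=\theta_i(a^q)/q$.

For (ii), let $d$ be the differential with respect to $\x$. We have
$$
J(u_1,\dots,u_n)\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}
=\bigwedge_{j=1}^n\Big(\frac{d\x^{\mathbf b_j}}{\x^{\mathbf b_j}}+d\log(1+\varepsilon_j)\Big).
$$
In the expanded product, each term containing a factor $d\log(1+\varepsilon_j)$ is exact, so its constant term vanishes. The remaining term gives the determinant.
\end{proof}

\begin{lem}\label{lem:red}
Keep the notation of Section \ref{ss:alg}. Let $\p$ be a maximal ideal of $R$, and put $F:=R/\p$ and $K_0:=F(s,\bar\eta_1,\dots,\bar\eta_m)$.
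\begin{itemize}
\item[\rm(i)] Reduction maps $\OO[1/s]$ onto $K_0$, with kernel $\p\OO[1/s]$.
\item[\rm(ii)] Every non-zero element of $K_0(\x)$ is an element of $F^\times$ times the reduction of some $\mu V/V'$, with $\mu$ a monomial in $s,\x$ and $V,V'$ principal.
\item[\rm(iii)] Reduction maps $\B$ onto $K_0(\x)$, with kernel $\p\B$.
\end{itemize}
\end{lem}

\begin{proof}
The elements $s,\bar P_1,\dots,\bar P_m$ form a regular system of parameters of the local ring of $F[s,\mathbf Y]$ at the origin. Its quotient by the $\bar P_j$ is therefore a discrete valuation ring with uniformizer $s$ and residue field $F$. The map from this ring to $F[[s]]$ given by $Y_j\mapsto\bar\eta_j$ kills no power of $s$, so it is injective. Its image is the reduction $\bar\OO$ of $\OO$. In particular, $K_0=\bar\OO[1/s]$.

Suppose that $A(s,\boldsymbol\eta)$ reduces to zero. By the injectivity just proved, there is a polynomial $B$ with constant term $1$ such that $BA\in(P_1,\dots,P_m)+\p R[s,\mathbf Y]$. Hence $A(s,\boldsymbol\eta)\in\p\OO$. This proves (i).

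A non-zero element of $K_0[\x]$ is a sum $\sum_{i\geq0}o_i\mu_i$, with $o_i\in\bar\OO^\times$ and monomials $\mu_0<\mu_1<\cdots$ in $s,\x$. Write $o_0=\gamma(1+so)$, with $\gamma\in F^\times$ and $o\in\bar\OO$. The sum equals
$$
\gamma\mu_0\Big(1+so+\sum_{i\geq1}\gamma^{-1}o_i\,\mu_i/\mu_0\Big),
$$
and lifting the coefficients in the parentheses gives a principal element. This proves (ii), and the surjectivity in (iii). Finally, if $U/V\in\B$ reduces to zero, so does each coefficient of $U$ as a Laurent polynomial in $\x$. By (i), we get $U/V\in\p\B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}

Put $F:=R/\p$. Write $f=\Delta(G)$, with $G$ rational over $R$ in $n+1$ variables. We may assume that $n\geq1$, after multiplying $G$ by $1/(1-y)$ for a new variable $y$. Define $\Phi(z,\x)$ as in \eqref{eq:diag}.

\medskip

\emph{Step 1: decomposition modulo $\p$.} Apply Proposition \ref{prop:dec} to $\bar\Phi$, with $k=F(z)^{\rm a}$. The resulting identity involves a finite set $\Sigma$ of coefficients in $k$. Apply Lemma \ref{lem:unif} to $\Sigma$. It gives a finite extension $F'$ of $F$, an Eisenstein polynomial $\bar E$, and \'etale polynomials $\bar P_j$ with roots $\bar\eta_j$. Put $\bar\varphi:=\bar\eta_1$ and $K_0:=F'(s,\bar\eta_1,\dots,\bar\eta_m)$. In $K_0(\x)$ we obtain
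\begin{equation}\label{eq:dec}
\bar\Phi(\bar\varphi,\x)=\sum_h\bar a_h^{\,q_h-1}\theta_{i_h}\bar a_h+\sum_l\bar c_l\,J(\bar u_{l,1},\dots,\bar u_{l,n}),
\end{equation}
with $\bar a_h,\bar u_{l,j}\in K_0(\x)^\times$ and $\bar c_l\in K_0$.

\medskip

\emph{Step 2: lifting.} The field $F'$ is obtained from $F$ by successively adjoining roots of monic irreducible polynomials. Lifting these to monic polynomials, we get an $R$-algebra $R'$ with a finite basis containing $1$ and with $R'/\p R'=F'$. Lift $\bar E$ to an Eisenstein polynomial $E$ over $R'$, put $P_1:=-E(Y_1,s)$, and lift $\bar P_2,\dots,\bar P_m$ to \'etale polynomials over $R'$. Choose weights with $w(x_1)+\dots+w(x_n)<w(s)$. Let $\OO$ and $\B$ be the corresponding rings over $R'$, and let $\varphi$ be the root of $P_1$.

Since $\varphi\in s^e\OO$ and $s^e/(x_1\cdots x_n)$ is positive, the series $\Phi(\varphi,\x)$ belongs to $\B$. Its constant term in $\x$ is $f(\varphi(s))$.

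We use Lemma \ref{lem:red}, for the maximal ideal $\p R'$, to lift $\bar a_h$ to $a_h\in\B$ and $\bar c_l$ to $c_l\in\OO[1/s]$. Multiplying $\bar u_{l,j}$ by a constant does not change \eqref{eq:dec}, so we may lift it to an element $u_{l,j}$ of the form $\mu V/V'$. The difference between the lifts of the two sides of \eqref{eq:dec} lies in $\B$ and reduces to zero. By Lemma \ref{lem:red}(iii),
\begin{equation}\label{eq:lift}
\Phi(\varphi,\x)-\sum_ha_h^{q_h-1}\theta_{i_h}a_h-\sum_lc_l\,J(u_{l,1},\dots,u_{l,n})\in\p\B.
\end{equation}

\medskip

\emph{Step 3: constant terms.} Apply the $R'((s))$-linear map $\CT_{\x}$ to \eqref{eq:lift}. By Lemmas \ref{lem:res} and \ref{lem:B}, there are integers $N_l$ such that
$$
f(\varphi(s))-\sum_lN_lc_l\in\p\LL(R').
$$
We now use the hypothesis that $f$ reduces to zero. It implies that the element $\sum N_lc_l$ of $\OO[1/s]$ reduces to zero. By Lemmas \ref{lem:red}(i) and \ref{lem:B}, this element lies in $\p\OO[1/s]\subset\p\LL(R')$. Therefore $f(\varphi(s))\in\p\LL(R')$.

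\medskip

\emph{Step 4: descent.} Applying the map $T$ of Lemma \ref{lem:T} gives $f\in\p\D(R')$. Choose an $R$-linear map $\pi:R'\to R$ with $\pi(1)=1$. By Lemma \ref{lem:scal}, $f=\pi(f)\in\p\D(R)$.

The last assertion of the theorem follows, since every rational series over $R/\p$ lifts to one over $R$. \qed

\subsection{Several variables}

Since imperfect residue fields are allowed in Theorem \ref{thm:ring}, additional variables can be absorbed into the ring of coefficients.

\begin{thm}\label{thm:multi}
If all coefficients of $f\in\D_d(\Z)$ are divisible by $m\geq 1$, then $f/m\in\D_d(\Z)$.
\end{thm}

\begin{proof}
We may assume that $m=p$ is prime. Choose weights on $z_1,\dots,z_d$, and let $R$ be the ring $\A_\Z$ in these variables. Every non-zero polynomial over $\mathbb F_p$ is a constant times the reduction of a monic one. Hence $R/pR=\mathbb F_p(\mathbf z)$.

Write $f=\sum c(A\mathbf n)\mathbf z^{\mathbf n}$, with $G=\sum c(\mathbf m)\y^{\mathbf m}$ rational over $\Z$, and let $A_1,\dots,A_d$ be the columns of $A$. If a new variable $t$ has large enough weight, then
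$$
g(t):=f(tz_1,\dots,tz_d)=\CT_{\y}\Big(G(\y)\prod_{i=1}^d\frac1{1-tz_i\y^{-A_i}}\Big)
$$
belongs to $\D(R)$ by \eqref{eq:L}. Theorem \ref{thm:ring} gives $g/p=\Delta(H)$, with $H$ rational over $R$ in variables $v_1,\dots,v_M$.

Order the monomials in $\mathbf v,\mathbf z$ by comparing first their $\mathbf v$-parts, for some weights, and then their $\mathbf z$-parts. Clearing the monic denominators in $\mathbf z$ shows that $H\in\A_\Z(\Gamma)$ for this order. The coefficient of $\mathbf z^{\mathbf n}$ in $f/p$ is the coefficient of $\prod_i(v_1\cdots v_Mz_i)^{n_i}$ in $H$. We conclude by Proposition \ref{prop:ct}.
\end{proof}

\begin{rem}
Our proof gives no bound on the size of a rational series with diagonal $f/m$. In the setting of Theorem \ref{thm:main}, one can nevertheless find such a series by enumeration, since equality of diagonals is decidable \cite{BLS}.
\end{rem}

\section{From Lucas congruences to the failure of Fatou's lemma}\label{sec:fatou}

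In this section we prove Theorem \ref{thm:fatou}. We fix $r\geq2$ and put
$$
S_n(t):=\sum_{j=0}^{n-1}\binom{2j}{j}^r\Big(\frac t{4^r}\Big)^j,\qquad n\geq 0.
$$

\subsection{Congruences at an auxiliary prime}

Let $\ell$ be an odd prime. Lucas' theorem gives
\begin{equation}\label{eq:lucas}
S_{\ell n}(t)\equiv S_\ell(t)S_n(t)\bmod\ell\qquad(t\in\Z_\ell).
\end{equation}
We need two known refinements. Let $\mathcal U$ be the set of $t\in\Z_\ell$ for which $S_\ell(t)$ is a unit.

\begin{itemize}
\item[(D1)] There is a continuous function $\Lambda:\mathcal U\to\Z_\ell^\times$ such that
$$
S_{n\ell^{j+1}}(t)\equiv\Lambda(t)S_{n\ell^j}(t^\ell)\bmod\ell^{j+1}\qquad(n,j\geq0,\ t\in\mathcal U).
$$
These are Dwork's congruences \cite[Theorems 2 and 3]{Dw}; see also \cite{BV}.

\item[(D2)] If $\omega\in\mathcal U$ is a root of unity other than $1$, then $\Lambda(\omega)$ is an algebraic integer of degree at most $r$, all of whose conjugates have modulus $\ell^{(r-1)/2}$. Indeed, up to sign it is the unit eigenvalue of Frobenius on the hypergeometric motive with parameters $(\frac12,\dots,\frac12;1,\dots,1)$, which has rational coefficients, rank $r$ and weight $r-1$. For the unit root formula see \cite{Dw} when $r=2$ and \cite[\S4]{As} in general; for purity see \cite[Theorem 8.4.2]{Ka}.
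\end{itemize}

The next lemma is the usual computation behind the automaticity of diagonals modulo prime powers \cite{DL,RY}. What matters here is that the generators do not depend on $\ell$.

\begin{lem}\label{lem:W}
Let $P,Q\in\Z_\ell[\y]$ have degree at most $\delta$, with $Q(\mathbf 0)=1$, and let $1\leq\kappa\leq\ell$. Write $\Delta(P/Q)=\sum g(n)z^n$. For each $j\geq0$, the series $\sum g(n\ell^j)z^n$ is congruent modulo $\ell^\kappa$ to a $\Z_\ell$-linear combination of the series $\Delta(\y^{\mathbf b}/Q^\kappa)$, $|\mathbf b|\leq\kappa\delta$.
\end{lem}

\begin{proof}
Let $M$ be the module of all $P'/Q^\kappa$ with $\deg P'\leq\kappa\delta$. It contains $P/Q$. Let $\psi$ be the operator $\sum c(\mathbf m)\y^{\mathbf m}\mapsto\sum c(\ell\mathbf m)\y^{\mathbf m}$. It suffices to show that $\psi$ preserves $M$ modulo $\ell^\kappa$.

Write $Q(\y)^\ell=Q(\y^\ell)+\ell H(\y)$. Then
$$
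\frac{P'}{Q^\kappa}\equiv\sum_{i=0}^{\kappa-1}\frac{P'Q^{\ell-\kappa}(-\ell H)^i}{Q(\y^\ell)^{i+1}}\bmod\ell^\kappa .
$$
The $i$-th numerator has degree at most $(i+1)\ell\delta$. So $\psi$ sends the $i$-th term to a polynomial of degree at most $(i+1)\delta$ divided by $Q^{i+1}$, and this lies in $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fatou}}

Put $\alpha:=f_r(\xi)\in1+p\Z_p$ and $t:=4^r\xi$. The series $g:=(zf_r-\xi\alpha)/(z-\xi)$ lies in the ring $\D(\Q_p)$. Its coefficients are
\begin{equation}\label{eq:g}
g(n)=\xi^{-n}\big(\alpha-S_n(t)\big)=\sum_{j\geq n}\binom{2j}{j}^r\xi^{j-n}\in\Z_p .
\end{equation}

Suppose that $g=\Delta(P/Q)$, where $P,Q\in\Z_p[\y]$ have degree at most $\delta$ and $Q(\mathbf 0)=1$. Put $\kappa:=r^2$. The finitely many series $\Delta(\y^{\mathbf b}/Q^\kappa)$, $|\mathbf b|\leq\kappa\delta$, have coefficients in $\Z_p$. The sequence $(\xi^{-n})$ is unbounded, so $\sum\xi^{-n}z^n$ is not in their $\Q_p$-span. Hence there is a linear form
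$$
\lambda\Big(\sum c(n)z^n\Big)=\sum_{n=0}^{n_0}\lambda_nc(n),\qquad\lambda_n\in\Q_p,
$$
that vanishes on all of them and satisfies $\sum\lambda_n\xi^{-n}=1$.

We now change the prime. Consider the finite set formed by $\xi$, $\alpha$, $t-1$, the non-zero $\lambda_n$, and the non-zero coefficients of $P$ and $Q$. By Cassels' theorem \cite{Ca}, for infinitely many primes $\ell$ the field generated by this set embeds in $\Q_\ell$ in such a way that all elements of the set become units. Fix such an embedding with $\ell>\kappa$. The identity $g=\Delta(P/Q)$, the first equality in \eqref{eq:g} and the properties of $\lambda$ are identities in this field, so they remain true in $\Q_\ell$. From now on all limits are $\ell$-adic.

Define
$$
X_j:=\sum_n\lambda_n\xi^{-n\ell^j},\qquad Z_j:=\sum_n\lambda_n\xi^{-n\ell^j}S_{n\ell^j}(t).
$$
Lemma \ref{lem:W} gives $\sum_n\lambda_ng(n\ell^j)\equiv0$, that is, $Z_j\equiv\alpha X_j\bmod\ell^\kappa$. The sequence $\xi^{\ell^j}$ converges to a limit congruent to $\xi$ modulo $\ell$. So $X_j$ converges to some $X\equiv1\bmod\ell$, and
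\begin{equation}\label{eq:Z}
Z_j\equiv\alpha X\bmod\ell^\kappa\quad\text{for all large }j,\qquad\text{with }\alpha X\in\Z_\ell^\times.
\end{equation}

If $t\notin\mathcal U$, then \eqref{eq:lucas} gives $Z_j\equiv0\bmod\ell$ for $j\geq1$, contradicting \eqref{eq:Z}. So $t\in\mathcal U$. The limit $\omega$ of $t^{\ell^j}$ is a root of unity in $\mathcal U$, and $\omega\neq1$ because $t-1$ is a unit. Iterating (D1), we obtain
$$
S_{n\ell^{\kappa+j}}(t)\equiv\Lambda(t)\Lambda(t^\ell)\cdots\Lambda(t^{\ell^{j-1}})\,S_{n\ell^\kappa}(t^{\ell^j})\bmod\ell^\kappa .
$$
Put $u:=\Lambda(\omega)$. For large $j$, it follows that $S_{n\ell^{j+1}}(t)\equiv uS_{n\ell^j}(t)$ for all $n\leq n_0$, and hence $Z_{j+1}\equiv uZ_j\bmod\ell^\kappa$. By \eqref{eq:Z}, we get $u\equiv1\bmod\ell^\kappa$.

Let $\chi\in\Z[T]$ be the minimal polynomial of $u$. Then $\ell^\kappa$ divides $\chi(1)$. But (D2) and $r\geq2$ give
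$$
0<|\chi(1)|\leq\big(\ell^{(r-1)/2}+1\big)^r<\ell^{r^2}=\ell^\kappa.
$$
This contradiction proves (i).

\medskip

For (ii), assume \eqref{eq:fatou}, and suppose that $K:=\Q(\xi,\alpha)\subset\Q_p$ is a number field. Let $\p$ be the prime of $K$ given by this inclusion. Choose $c\in\OO_K\setminus\p$ such that $c/\xi$ and $c\alpha$ are integral at all primes other than $\p$. The numbers $c^{n+1}g(n)$ are integral at those primes by the first expression in \eqref{eq:g}, and at $\p$ by the second. So $c\,g(cz)\in\D(K)\cap\OO_K[[z]]$.

By Lemma \ref{lem:scal}, the coordinates of this series in a $\Z$-basis of $\OO_K$ lie in $\D(\Q)\cap\Z[[z]]=\D(\Z)$. Hence $c\,g(cz)\in\D(\Z_p)$. As $c$ is a unit of $\Z_p$, we get $g\in\D(\Z_p)$, which contradicts (i). \qed

\section{Congruences between diagonals: a few consequences}\label{sec:ex}

\subsection{Approximation by algebraic series}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
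Let $p$ be a prime. By Furstenberg's theorem, the reduction of $f$ modulo $p$ is algebraic. Write it as in Lemma \ref{lem:etale}, and lift both polynomials to $\Z$, the second one to an \'etale polynomial. We obtain an algebraic series $g\equiv f\bmod p$, which lies in $\D(\Z)$ by Lemma \ref{lem:B}. By Theorem \ref{thm:main}, $(f-g)/p\in\D(\Z)$. The first assertion follows by induction on the number of prime factors of $m$.

The quotient group is therefore divisible. It is also torsion-free, since $f$ is algebraic whenever $mf$ is.
\end{proof}

That $f$ is congruent modulo $p^j$ to an algebraic series is due to Denef and Lipshitz \cite{DL}; the new point is that the error term, divided by the modulus, stays in $\D(\Z)$. As a consequence, the only additive map $\D(\Z)\to\Z[[z]]$ fixing the algebraic elements is the inclusion. This rigidity holds although $\D(\Z)$ has infinite transcendence degree over $\Q(z)$ by \cite{ABD}.

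\subsection{Binomial multisums}

Garrabrant and Pak call \emph{binomial multisum} a sequence of finite sums
$$
\sum_{\mathbf v\in\Z^d}\ \prod_{i=1}^k\binom{\alpha_i(\mathbf v,n)}{\beta_i(\mathbf v,n)},
$$
where the $\alpha_i$ and $\beta_i$ are affine forms with integer coefficients. Here $\binom ab=0$ unless $0\leq b\leq a$, except that $\binom{-1}{0}=1$. They prove that these sequences are exactly the diagonals of $\N$-rational series, and also exactly the counting functions for tilings of a strip by irrational tiles \cite[Theorems 1.2 and 1.3]{GP}. We include the constant $1$ among the $\N$-rational series; the others are obtained from it and the variables by sums, products, and the operation $G^*:=1/(1-G)$ for $G(\mathbf 0)=0$.

\begin{proof}[Proof of Corollary \ref{cor:tiles}]
An $\N$-rational series is rational over $\Z$. So some positive multiple of the generating series of our sequence lies in $\D(\Z)$. By Theorem \ref{thm:main}, the series itself is $\Delta(P/Q)$ with $P/Q$ rational over $\Z$. Write $Q=1-A+B$, where $A,B\in\N[\y]$ have no constant term. Then
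$$
1/Q=A^*\,(1-BA^*)\,\big((BA^*)^2\big)^* .
$$
Splitting $P$ according to the signs of its coefficients, we see that $P/Q$ is a difference of two $\N$-rational series.
\end{proof}

\subsection{Ap\'ery numbers}

Let $A(n)=\sum_k\binom nk^2\binom{n+k}k^2$. Gessel \cite{Ge} proved that the numbers
$$
\frac{A(pn+j)-A(n)A(j)}{p}\quad(0\leq j<p)\qquad\text{and}\qquad\frac{A(pn)-A(n)}{p^3}\quad(p\geq5)
$$
are integers. By Lemma \ref{lem:sec} and Theorem \ref{thm:main}, for fixed $p$ and $j$ each of these sequences is the diagonal of a rational series over $\Z$. It is thus a difference of two binomial multisums, an expression that makes its integrality visible. The same holds for every Lucas congruence satisfied by an element of $\D(\Z)$, and for every supercongruence between such sequences with a fixed modulus, whatever the method by which it was proved.

\end{document}
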